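\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\DeclareMathOperator{\area}{\sf area}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{lemma}[theorem]{\sffamily Lemma}
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\newtheorem{definition}[theorem]{\sffamily Definition}

\title{Switching Dimers in High Dimensions\\ via Snakes and Circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local dynamics of the dimer model switches dimers along short alternating
cycles, and in high dimensions little is known about where such cycles come
from. Hartarsky, Lichev and Toninelli conjectured that any $2^{d-2}+1$ disjoint
dimers in the $d$-dimensional unit cube admit an alternating cycle of length at
most $2d$. In this paper, we disprove the conjecture in every dimension
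$d\ge5$, which are all the dimensions left open. In the worst case, the shortest
alternating cycle has length $\Theta(2^d)$. We then obtain short cycles from a
different source, by localizing a circulation. This shows that local dimer
dynamics is ergodic on every box $[n_1]\times\dots\times[n_d]$, with a cycle
length that is polynomial in $n_3\cdots n_d$ and independent of $n_1$ and $n_2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A dimer configuration is a perfect matching of a graph. The usual way to explore
the set of dimer configurations is to pick a short alternating cycle and to
exchange its dimers with its other edges. Two questions arise at once. Does every
configuration have a short alternating cycle? Can every configuration be reached
from every other one? For simply connected regions of the square lattice, height
functions settle both questions \cite{STCR,Thurston}.

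For boxes of dimension three and higher, the published answers are partial.
Milet and Saldanha asked whether cycles of length four and six connect the
configurations of a three-dimensional box. This was established for boxes with two
floors (see \cite[Section 1.2]{HLT}), and for general boxes after refining the
configurations \cite{FKMS} or padding them with extra floors \cite{Saldanha}.
Klivans and Saldanha \cite{KS} obtained results of the latter kind in higher
dimensions. Hartarsky, Lichev and Toninelli \cite{HLT} proved that cycles of
length at most $4d-4$ connect the configurations of the unit cube $Q^d$, and
that every configuration of $[n]^d$ has an alternating cycle of length at most
$4d-2$.

The authors of \cite{HLT} also showed that every configuration of a
$d$-dimensional box places at least $2^{d-2}+1$ dimers inside some unit cube. For
$d\le4$, these dimers alone yield an alternating cycle of length at most $2d$. In
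\cite[Section 1.3]{HLT}, they state the belief that any $2^{d-2}+1$ disjoint
dimers in $Q^d$ do so, for every $d$. We call this the \emph{dense cube
conjecture}. It would lower the bound $4d-2$ to $2d$.

We show that the dense cube conjecture is false for every $d\ge5$
(Theorem \ref{thm:false}). Moreover, the best bound that can replace $2d$ is of
order $2^d$, the trivial bound given by the number of vertices. Adding a few
dimers does not help: with $2^{d-2}+r$ dimers, the best bound is $2^d/r$ up to a
factor $O(d\log d)$ (Theorem \ref{thm:tradeoff}). The examples are built along
\emph{snakes}, that is, induced paths in a cube.

Short cycles must therefore be sought outside a single dense cube. The difference
between a fractional perfect matching and a dimer configuration is a circulation,
and it decomposes into alternating cycles. We damp this circulation away from a
chosen location, which forces some of these cycles to stay nearby. In this way, we
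prove that the configurations of $[n_1]\times\dots\times[n_d]$ are connected by
cycles of length $(n_3\cdots n_d)^{O(1)}$, however large $n_1$ and $n_2$ are
(Theorem \ref{thm:boxes}). To our knowledge, no bound independent of two of the
sides was previously available for $d\ge4$. We do not settle ergodicity for
boxes with three or more unbounded sides.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.6cm,y=1cm,every node/.style={font=\small,inner sep=2pt}]
\node (a) at (0,1.2) {$45$};   \node (b) at (1,1.2) {$345$};
\node (c) at (2,1.2) {$35$};   \node (d) at (3,1.2) {$235$};
\node (e) at (4,1.2) {$25$};   \node (f) at (5,1.2) {$125$};
\node (g) at (6,1.2) {$1245$}; \node (h) at (7,1.2) {$12345$};
\node (s) at (0,0) {$4$};      \node (t) at (7,0) {$1234$};
\node (p1) at (3,0) {$24$};    \node (p2) at (4,0) {$234$};
\node (q1) at (3,-1) {$14$};   \node (q2) at (4,-1) {$134$};
\node (r1) at (1,-2) {$\emptyset$}; \node (r2) at (2,-2) {$1$};
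\node (r3) at (3,-2) {$13$};   \node (r4) at (4,-2) {$123$};
\draw[gray] (a)--(b) (c)--(d) (e)--(f) (g)--(h)
  (s)--(p1) (s)--(q1) (s)--(r1) (r2)--(r3) (r2)--(q1) (r3)--(q2)
  (p2)--(t) (q2)--(t) (r4)--(t);
\draw[line width=2pt] (b)--(c) (d)--(e) (f)--(g) (s)--(a) (t)--(h)
  (p1)--(p2) (q1)--(q2) (r1)--(r2) (r3)--(r4);
\end{tikzpicture}
\caption{Nine dimers (thick) in $Q^5$, whose vertices are written as subsets of
$\{1,\dots,5\}$. All edges of $Q^5$ between covered vertices are drawn.}
\label{fig:five}
\end{figure}

Figure \ref{fig:five} shows a counterexample with $d=5$. It has $2^3+1$ dimers.
Consider first the four dimers in the lower middle. Among their eight vertices,
each of $\emptyset$, $24$ and $123$ is adjacent only to its partner, so these four
dimers carry no alternating cycle. Hence every alternating cycle runs through the
eight vertices of the top row, and through $4$ and $1234$. The last two vertices are
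at distance three, so the cycle has length at least $12>2d$.

\section{Dimer Configurations and Circulations}
\label{sec:prelim}

In this section, we fix our terminology. All graphs are finite, simple and
bipartite, with vertices colored black and white. A \emph{box} is the subgraph of
$\Z^d$ induced by $[n_1]\times\dots\times[n_d]$, where $d\ge2$, every $n_i\ge2$,
and $n_1\cdots n_d$ is even. The \emph{unit cube} $Q^d$ is the subgraph induced by
$\{0,1\}^d$. Its vertices are \emph{even} or \emph{odd} according to their
coordinate sum. All constants implicit in $O(\cdot)$ are absolute.

The edges of a matching $M$ are its \emph{dimers}, and their endpoints are
\emph{covered}. A cycle is \emph{alternating} if every second edge is a dimer. To
\emph{switch} it is to exchange its dimers with its other edges. A \emph{dimer
configuration} is a perfect matching.

\begin{definition}[Alternating Girth]
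The \emph{alternating girth} of a matching is the least length of an alternating
cycle, or $\infty$ if there is none. For $1\le r\le2^{d-2}$, we let $g(d,r)$
denote the largest alternating girth of a matching of $Q^d$ with $2^{d-2}+r$
dimers.
\end{definition}

The dense cube conjecture asserts that $g(d,1)\le2d$.

\begin{definition}[Ergodic Graph]
A graph is \emph{$\ell$-ergodic} if any two of its dimer configurations are
related by a sequence of switches along cycles of length at most $\ell$.
\end{definition}

We orient every edge from black to white and regard real functions on the edges
as $1$-chains. A \emph{circulation} is a chain with zero boundary, that is, one
whose values sum to $0$ at every vertex. A \emph{fractional perfect matching} is a
nonnegative chain whose values sum to $1$ at every vertex. We identify a dimer
configuration $M$ with its indicator function.

A chain is \emph{$M$-positive} if it is nonpositive on the dimers of $M$ and
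nonnegative on the other edges. For example, $u-M$ is an $M$-positive circulation
for every fractional perfect matching $u$. We identify an alternating cycle $Z$
with the $M$-positive circulation that has values $\pm1$ on its edges and $0$
elsewhere. Switching $Z$ then produces $M+Z$.

\begin{proposition}
\label{prop:decomposition}
Every $M$-positive circulation $c$ is a finite sum $\sum_i\mu_iZ_i$ of alternating
cycles with weights $\mu_i>0$. The cycles through a given vertex have total weight
$|c(e)|$, where $e$ is the dimer at that vertex.
\end{proposition}
\begin{proof}
Reverse the orientation of the dimers. Then $c$ becomes a nonnegative circulation,
and the directed cycles are exactly the alternating cycles. The first claim is now
the standard decomposition of a flow into cycles. The second holds because an
alternating cycle passes through a vertex if and only if it uses its dimer.
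\end{proof}

\section{Avoiding Short Cycles via Snakes}
\label{sec:snakes}

In this section, we build dense matchings of $Q^d$ with large alternating girth.
We write a vertex of $Q^d$ as $(x,ab)$, with $x\in Q^{d-2}$ and $a,b\in\{0,1\}$.
The construction shifts the dimers along an alternating path that has no bypass.
Forman uses the same operation to cancel critical cells \cite{Forman}. Here each
shift makes room for one extra dimer.

\bigskip
\noindent{\bf Snake Construction}\\
Let $F$ be a set of vertices of $Q^{d-2}$ that induces a disjoint union of $r$
paths, each with an even number of vertices. The matching $M_F$ consists of the
following dimers.
\begin{enumerate}
\item[(a)] For every even $x\notin F$, the dimer $(x,00)(x,10)$.
\item[(b)] For every odd $x\notin F$, the dimer $(x,01)(x,11)$.
\end{enumerate}
In addition, for every path $x_1,\dots,x_t$ of $F$, it contains
\begin{enumerate}
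\item[(c)] the dimers $(x_{2i-1},10)(x_{2i},10)$ for $1\le i\le t/2$,
\item[(d)] the dimers $(x_{2i},01)(x_{2i+1},01)$ for $1\le i<t/2$,
\item[(e)] the dimers $(x_1,00)(x_1,01)$ and $(x_t,00)(x_t,01)$.
\end{enumerate}

These dimers are disjoint. A vertex outside $F$ contributes one dimer, and a path
with $t$ vertices contributes $t+1$. Hence $M_F$ has $2^{d-2}+r$ dimers.

\subsection{Disproving the Dense Cube Conjecture}

We first identify the alternating cycles of $M_F$. Theorem \ref{thm:false}
follows from the next two results.

\begin{proposition}
\label{prop:snake}
For every alternating cycle of $M_F$, there is a path $x_1,\dots,x_t$ of $F$ such
that the cycle contains
\begin{equation}
\label{eqn:forced}
(x_1,00),\ (x_1,01),\ (x_2,01),\ \dots,\ (x_t,01),\ (x_t,00).
\end{equation}
In particular, the cycle has length at least $t+2$.
\end{proposition}
\begin{proof}
An alternating cycle visits only covered vertices. Let $x\notin F$ be odd. The
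vertex $(x,10)$ is not covered, and neither is $(y,11)$ for any even $y$. Thus the
only covered neighbor of $(x,11)$ is its partner, and no alternating cycle uses a
dimer of type (b). We discard these dimers together with their vertices.

Since the paths of $F$ are induced and no edge joins two of them, each vertex
$(x_j,01)$ now has exactly two covered neighbors, namely those next to it in
\eqref{eqn:forced}. So a cycle that uses a dimer of type (d) or (e) contains
\eqref{eqn:forced}.

It remains to exclude cycles that use only types (a) and (c). Among the vertices of
these dimers, there is no $(y,00)$ with $y$ odd. Hence for even $x\notin F$, the
vertex $(x,00)$ is adjacent only to its partner, and type (a) cannot be used.
Finally, the vertices of the dimers of type (c) induce a forest.
\end{proof}

\begin{proposition}
\label{prop:double}
Suppose that $F$ is a single path $x_1,\dots,x_t$ with $t\ge4$ and $x_1$ odd, and
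that $x_3$ is its only vertex at distance two from $x_1$ in $Q^{d-2}$. Then $M_F$
has alternating girth at least $2t+2$.
\end{proposition}
\begin{proof}
An alternating cycle contains the $t+2$ vertices in \eqref{eqn:forced}. We follow
the rest of it from $(x_1,00)$. Observe that if it arrives at $(x_j,10)$ with $j$
odd by an edge that is not a dimer, then it must continue through
$(x_{j+1},10),\dots,(x_t,10)$. Indeed, for even $i<t$, the only covered neighbors
of $(x_i,10)$ are $(x_{i-1},10)$ and $(x_{i+1},10)$.

If the cycle goes from $(x_1,00)$ to $(x_1,10)$, this gives $t$ further vertices.
Otherwise it goes to $(y,00)$ for an even neighbor $y$ of $x_1$. Since $x_t$ is not
adjacent to $x_1$, we have $y\notin F$. The next vertex is $(y,10)$, and the one
after it is $(x_j,10)$ for a neighbor $x_j$ of $y$. By assumption, $j=1$ or $j=3$.
This gives at least $2+(t-2)=t$ further vertices.
\end{proof}

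\begin{theorem}
\label{thm:false}
For every $d\ge5$, we have $g(d,1)\ge2d+2$.
\end{theorem}
\begin{proof}
The case $d=5$ is Figure \ref{fig:five}, which was verified in Section
\ref{sec:intro}. Let $n=d-2\ge4$. In $Q^n$, take the path
\[
0^n,\quad 10^{n-1},\quad 1^20^{n-2},\quad \dots,\quad 1^n,\quad 01^{n-1},
\]
and append $0^21^{n-2}$ if $n$ is odd. The number $t$ of its vertices is even and
at least $n+2=d$.

The path is induced. The words $1^j0^{n-j}$ form a geodesic, the word $01^{n-1}$
is adjacent to $1^j0^{n-j}$ only for $j=n$, and $0^21^{n-2}$ is adjacent to none of
them. The words after $1^n$ contain at least three ones, so only the third vertex
is at distance two from the first. Flip one coordinate of $Q^n$ to make the first
vertex odd, and apply Proposition \ref{prop:double}.
\end{proof}

\subsection{Trading Density for Girth}

We now determine how large $g(d,r)$ is. The lower bound uses long snakes, and the
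upper bound uses fractional packings of cycles.

\begin{theorem}{\cite{Evdokimov}}
\label{thm:evdokimov}
There is a constant $c>0$ such that, for every $n\ge1$, the cube $Q^n$ contains an
induced path with at least $c2^n$ vertices.
\end{theorem}

A \emph{fractional packing} in a digraph assigns nonnegative weights to the
directed cycles, with total weight at most $1$ through each vertex.

\begin{theorem}{\cite{Seymour}}
\label{thm:seymour}
Let $t\ge16$. If every fractional packing in a digraph has total weight at most
$t$, then some set of $O(t\log t\log\log t)$ vertices meets all directed cycles.
\end{theorem}

The next fact is a version, for arbitrary matchings, of Diwan's bound on forcing
numbers in the cube \cite{Diwan}. Like his, our proof is by linear algebra. We use
the signed adjacency matrix from Huang's work \cite{Huang}.

\begin{proposition}
\label{prop:acyclic}
For $d\ge2$, a matching of $Q^d$ without alternating cycles has at most $2^{d-2}$
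dimers.
\end{proposition}
\begin{proof}
Define $A_0=(0)$ and
$A_d=\left(\begin{smallmatrix}A_{d-1}&I\\ I&-A_{d-1}\end{smallmatrix}\right)$.
Then $A_d$ is a signing of the adjacency matrix of $Q^d$, and $A_d^2=dI$. Its block
$B$ with black rows and white columns has order $N=2^{d-1}$, and $B/\sqrt d$ is
orthogonal.

A matching with $j$ dimers and no alternating cycle is the only perfect matching of
the vertices it covers. So the corresponding minor of $B$ is $\pm1$. Complementary
minors of an orthogonal matrix agree up to sign. Hence the complementary minor of
$B$ is $\pm d^{N/2-j}$. This is an integer, so $j\le N/2$.
\end{proof}

\begin{theorem}
\label{thm:tradeoff}
There are constants $c,C>0$ such that, for all $d\ge3$ and $1\le r\le2^{d-2}$,
\[
c\,\frac{2^d}{r}\ \le\ g(d,r)\ \le\ \min\Big\{2^d,\ C\,\frac{2^d}{r}\,d\log d\Big\}.
\]
In particular, $g(d,1)=\Theta(2^d)$.
\end{theorem}
\begin{proof}
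By Theorem \ref{thm:evdokimov}, there is an induced path in $Q^{d-2}$ with
$s=\Omega(2^d)$ vertices. If $s/r<3$, then $g(d,r)\ge4>s/r$. Otherwise, let $t$ be
the largest even integer with $t\le s/r-1$. Choose $r$ subpaths with $t$ vertices
each, leaving out one vertex between consecutive subpaths, and let $F$ be their
union. Proposition \ref{prop:snake} gives $g(d,r)\ge t+2>s/r-1\ge s/(2r)$.

Conversely, let a matching have $2^{d-2}+r$ dimers and alternating girth $g$. By
Proposition \ref{prop:acyclic}, $g$ is finite, and so $g\le2^d$. Form a digraph on
the dimers, with an arc from $e$ to $e'\ne e$ whenever the black end of $e$ is
adjacent to the white end of $e'$. Its directed cycles correspond to the
alternating cycles. It has at most $2^{d-1}$ vertices, and each directed cycle has
at least $g/2$ of them. Thus every fractional packing has weight at most $2^d/g$.

Theorem \ref{thm:seymour} with $t=16\cdot2^d/g$ shows that deleting
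$O((2^d/g)\,d\log d)$ dimers destroys all alternating cycles. By Proposition
\ref{prop:acyclic}, at least $r$ dimers must be deleted. This gives the upper
bound.
\end{proof}

\section{Connecting Dimer Configurations}
\label{sec:protocol}

We turn to ergodicity. In this section, we view a box as a planar array of cells
and give a protocol that carries every dimer configuration to a fixed one. Section
\ref{sec:circulations} shows that its steps can be carried out with short cycles.

A \emph{diagram} is a finite nonempty set $\Lambda\subseteq\Z_{>0}^2$ such that
$x\in\Lambda$ whenever $x\in\Z_{>0}^2$ is coordinatewise at most some point of
$\Lambda$. A \emph{corner} is a maximal point of $\Lambda$. Two points of $\Z^2$
are \emph{adjacent} if they differ by a unit vector, and $\|\cdot\|$ denotes the
maximum norm. A graph is \emph{matching covered} if it is connected and each of
its edges lies in a perfect matching.

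\begin{definition}[Slab]
A \emph{$k$-slab} over a diagram $\Lambda$ is a bipartite graph whose vertices are
partitioned into \emph{cells} $C_x$, $x\in\Lambda$, such that:
\begin{enumerate}
\item $4\le|C_x|\le k$ for every $x$;
\item every edge lies in one cell or joins two adjacent cells;
\item every cell, and every union of two adjacent cells, induces a matching covered
graph.
\end{enumerate}
\end{definition}

If $|\Lambda|\ge2$, then deleting the cell at a corner leaves a $k$-slab.

\begin{proposition}
\label{prop:box}
The box $[n_1]\times\dots\times[n_d]$ is a $k$-slab with $k=9n_3\cdots n_d$.
\end{proposition}
\begin{proof}
Partition $[n_1]$ and $[n_2]$ into intervals of size $2$ or $3$, using only size
$2$ for an even side. The cells are the products of two such intervals with
$[n_3]\times\dots\times[n_d]$. Every cell and every union of two adjacent cells is a
box. So it suffices to show that boxes are matching covered.

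Say that the first side is even, and match coordinate $2i-1$ with $2i$ in the first
direction. An edge in another direction lies on an alternating $4$-cycle. An edge
from $2i$ to $2i+1$ in the first direction lies on the boundary of a $4\times2$
rectangle spanning the coordinates $2i-1,\dots,2i+2$. Switching the squares at the
two ends of this rectangle gives a matching in which the boundary is still
alternating along its short sides; retiling the rectangle with its two short sides
and its two middle edges in the first direction includes the given edge.
\end{proof}

A slab has a coarse version of the planar height function \cite{Thurston}. We
index the unit squares of the plane by their lower left vertices. The \emph{squares
of $\Lambda$} are those with all four vertices in $\Lambda$. They form a
contractible complex together with the grid graph induced by $\Lambda$. Hence
every $1$-cycle of this grid graph equals $\partial a$ for a unique $2$-chain $a$
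supported on the squares of $\Lambda$. We regard $a$ as a function on $\Z^2$. Its
value on a square is the winding number of the cycle around that square.

Let $\pi$ be the linear map that sends an edge inside a cell to $0$, and an edge
oriented from $C_x$ to $C_y$ to the oriented grid edge $(x,y)$. It sends
circulations to $1$-cycles. Each cell has as many black vertices as white ones, so
$\pi M$ is also a $1$-cycle for every dimer configuration $M$.

\begin{definition}[Height, Area]
The \emph{height} of $M$ is the $2$-chain $h$ with $\partial h=-\pi M$, and its
\emph{energy} is $\sum_qh(q)^2$. For an alternating cycle $Z$, we define $a_Z$ by
$\partial a_Z=\pi Z$, and we set $\area(Z)=\sum_qa_Z(q)$.
\end{definition}

These quantities are integers, and switching $Z$ replaces $h$ by $h-a_Z$. At most
$k$ dimers join two cells, so
\begin{equation}
\label{eqn:lipschitz}
|h(q)-h(q')|\le k\qquad\text{for adjacent }q,q'.
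\end{equation}

Fix a perfect matching $\Pi_x$ of each cell. An edge is \emph{crossing} at $x$ if
exactly one of its ends lies in $C_x$. The following protocol uses a threshold $K$,
which depends only on $k$ and is provided by Proposition \ref{prop:flatten}.

\bigskip
\noindent{\bf Peeling Protocol}\\
Given a dimer configuration of a $k$-slab, choose a corner $x_0$ of its diagram.
Repeatedly apply the first of these rules whose condition holds.
\begin{enumerate}
\item\label{step:flatten} If $\max|h|>K$, switch a cycle that avoids $C_{x_0}$ and
lowers the energy.
\item\label{step:detach} If some dimer is crossing at $x_0$, switch a cycle that
lowers the number of such dimers.
\item\label{step:peel} Otherwise, switch cycles inside $C_{x_0}$ until its matching
is $\Pi_{x_0}$. Delete this cell. Stop if no cell remains, and otherwise choose a
new corner.
\end{enumerate}

\section{Switching via Circulations}
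\label{sec:circulations}

We now find the cycles required in Steps \ref{step:flatten} and \ref{step:detach}
of the Peeling Protocol. In both cases, we start from a circulation $u-M$ that is
bounded away from zero, damp it, and apply Proposition \ref{prop:decomposition}.
The principle that a configuration is flexible where its mean flow is not extremal
also underlies the patching theorem of Chandgotia, Sheffield and Wolfram
\cite{CSW}. Throughout this section, we set
\[
\eta=\frac1{4k^2},\qquad \gamma=\frac1{56k^4}.
\]

\subsection{Localizing a Circulation}

\begin{proposition}
\label{prop:reference}
Every $k$-slab has a fractional perfect matching $u$ with $\pi u=0$ and
$\eta\le u(e)\le1-\eta$ for all edges $e$.
\end{proposition}
\begin{proof}
A cell, or a union of two adjacent cells, spans at most $k^2$ edges. Choose a
perfect matching of it through each edge, and take the average. This gives
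fractional perfect matchings $u_x$ of $C_x$ and $u_{xy}$ of $C_x\cup C_y$ with all
values at least $k^{-2}$. Since $C_x$ is balanced, $\pi u_{xy}=0$. Put
\[
u=\sum_x\Big(1-\frac{\deg x}4\Big)u_x+\frac14\sum_{\{x,y\}}u_{xy},
\]
where $\deg x$ counts the points of $\Lambda$ adjacent to $x$, and the second sum
runs over adjacent pairs. Then $u$ is a fractional perfect matching with $\pi u=0$
and $u\ge\eta$. A matching covered graph with at least four vertices has minimum
degree at least two, so $u\le1-\eta$.
\end{proof}

Multiplying a circulation by a slowly varying weight creates a small boundary. The
next lemma repairs it. For an edge $e$, we let $x(e)$ denote the index of the cell
that contains its black end.

\begin{lemma}
\label{lem:localize}
Let $h$ be the height of a dimer configuration, and let $f$ be a circulation with
$|f|\le1$ and $\pi f=\partial h$. Let $\theta:\Z^2\to(0,\infty)$, and let $\Psi$ be
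a $2$-chain supported on the squares of $\Lambda$. Suppose that for all adjacent
$q,q'\in\Z^2$,
\begin{align}
|\theta(q)-\theta(q')|&\le\gamma\,\theta(q),\label{eqn:slow}\\
\big|\Psi(q)-\Psi(q')-\theta(q)\big(h(q)-h(q')\big)\big|&\le\gamma\,\theta(q).
\label{eqn:chain}
\end{align}
Then there is a circulation $c$ with $\pi c=\partial\Psi$ such that, for all edges
$e$,
\[
|c(e)-\theta(x(e))f(e)|\le\eta\,\theta(x(e)).
\]
Moreover, $c(e)=f(e)$ if $\theta(q)=1$ and $\Psi(q)=h(q)$ whenever
$\|q-x(e)\|\le1$.
\end{lemma}
\begin{proof}
Choose a root in each cell. For each vertex $v$, let $T_v$ be the chain of a simple
path inside its cell from the root to $v$. For adjacent $x,y$, let
$\sigma(x,y)=-\sigma(y,x)$ be the chain of a simple path in $C_x\cup C_y$ from the
root of $C_x$ to the root of $C_y$. Extend $\sigma$ linearly. Then $\pi\sigma$ is the
identity.

For an edge $e$ with black end $b$ and white end $w$, put
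$z_e=T_b+e-T_w-\sigma\pi e$. This is a circulation with $\pi z_e=0$. Its values are
at most $4$ in absolute value, and it is supported in the cells of $b$ and $w$.
Because $f$ is a circulation, the terms $T_v$ cancel in $\sum_ef(e)z_e$, and hence
$f=\sum_ef(e)z_e+\sigma\partial h$. We define
\[
c=\sum_e\theta(x(e))f(e)z_e+\sigma\partial\Psi .
\]
This is a circulation with $\pi c=\partial\Psi$. Fix an edge $e_0$, and write
$x=x(e_0)$ and $\theta_0=\theta(x)$. Then
\begin{equation}
\label{eqn:error}
c-\theta_0f=\sum_e\big(\theta(x(e))-\theta_0\big)f(e)z_e
+\sigma\partial(\Psi-\theta_0h).
\end{equation}

We evaluate \eqref{eqn:error} at $e_0$. In the sum, only edges with an end in $C_x$
contribute. There are at most $3k^2$ of them, and for each, $x(e)$ is equal or
adjacent to $x$. By \eqref{eqn:slow}, they contribute at most
$12k^2\gamma\theta_0$.

In the last term, only the four grid edges at $x$ contribute. Each separates two
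squares $q,q'$ within distance one of $x$, and we may take $q$ equal or adjacent to
$x$. By \eqref{eqn:lipschitz}, \eqref{eqn:slow} and \eqref{eqn:chain}, its
contribution is at most
$\gamma\theta(q)+k|\theta(q)-\theta_0|\le(k+2)\gamma\theta_0$. Since $k\ge4$, the
total error is at most $14k^2\gamma\theta_0=\eta\theta_0$. Under the assumption of
the last claim, every one of these contributions vanishes.
\end{proof}

In particular, $|c(e)|\le2\theta(x(e))$, and $c(e)f(e)\ge0$ whenever
$|f(e)|\ge\eta$.

\subsection{Lowering the Energy}

For Step \ref{step:flatten}, we concentrate the circulation near a point where
$|h|$ is largest.

\begin{proposition}
\label{prop:flatten}
There are $K=k^{O(1)}$ and $\ell_1=k^{O(1)}$ with the following property. If a dimer
configuration $M$ of a $k$-slab has $\max|h|>K$, then it has an alternating cycle of
length at most $\ell_1$ that avoids all corner cells and whose switch lowers the
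energy.
\end{proposition}
\begin{proof}
Let $H=\max|h|$ be attained at $q_0$. Exchanging the two coordinates of the plane
changes the sign of $h$, so we may assume that $h(q_0)=H$. For $0<\lambda\le1/k$,
define
\[
\rho(q)=e^{-\lambda^2\|q-q_0\|},\qquad
\theta=\rho\cosh(\lambda h),\qquad
\Psi=\rho\,\frac{\sinh(\lambda h)}{\lambda}.
\]
The chain $\Psi$ has the same support as $h$. Let $q,q'$ be adjacent. By
\eqref{eqn:lipschitz}, the left side of \eqref{eqn:slow} is
$O(\lambda k)\theta(q)$. Taylor's theorem gives
\[
\frac{\sinh(\lambda h(q))-\sinh(\lambda h(q'))}{\lambda}
=\cosh(\lambda h(q))\big(h(q)-h(q')+O(\lambda k^2)\big).
\]
We also have $|\rho(q)-\rho(q')|\,|\sinh(\lambda h(q'))|/\lambda=O(\lambda)\theta(q)$.
Thus the left side of \eqref{eqn:chain} is $O(\lambda k^2)\theta(q)$. We fix
$\lambda$ to be a sufficiently small constant multiple of $k^{-6}$, so that both
conditions hold. Next we fix a positive integer $L=k^{O(1)}$ with
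\begin{equation}
\label{eqn:tail}
16k^2\sum_{r>L}r(2r+1)^4e^{-\lambda^2(r-1)}<\frac14,
\end{equation}
and we set $\ell_1=k(2L+1)^2$ and $K=\max\{2\ell_1^3,1/\lambda\}$.

Take $u$ from Proposition \ref{prop:reference} and apply Lemma \ref{lem:localize}
to $f=u-M$. Since $|f|\ge\eta$ everywhere, the resulting circulation $c$ is
$M$-positive. Write $c=\sum_i\mu_iZ_i$ as in Proposition \ref{prop:decomposition}.
From $\pi c=\partial\Psi$ we get $\sum_i\mu_ia_{Z_i}=\Psi$.

Assume that $H>K$. By \eqref{eqn:lipschitz},
\begin{equation}
\label{eqn:near}
H\ge h(q)\ge H-2kL>0\qquad\text{if }\|q-q_0\|\le L.
\end{equation}
Hence $\Psi$ is positive on these squares. There are $8r$ points at distance $r$
from $q_0$, and $|h|\le H$ on all of them. Using \eqref{eqn:tail} and
$\lambda H\ge1$, we obtain
\begin{equation}
\label{eqn:total}
\sum_i\mu_i\area(Z_i)=\sum_q\Psi(q)
\ge\frac{\sinh(\lambda H)}{\lambda}\Big(1-\sum_{r>L}8re^{-\lambda^2r}\Big)
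\ge\frac{\cosh(\lambda H)}4 .
\end{equation}

Define the \emph{radius} of a cycle as the largest $\|x-q_0\|$ such that it visits
$C_x$. A cycle $Z$ of radius $r$ has length at most $k(2r+1)^2$. The function
$|a_Z|$ is bounded by this length and vanishes beyond distance $r$ from $q_0$. So
$|\area(Z)|\le k(2r+1)^4$. Moreover, $Z$ visits one of the at most $8rk$ vertices in
cells at distance $r$. By Proposition \ref{prop:decomposition}, the cycles through
such a vertex have total weight at most $2e^{-\lambda^2(r-1)}\cosh(\lambda H)$.

By \eqref{eqn:tail}, the cycles of radius greater than $L$ therefore contribute less
than $\cosh(\lambda H)/4$ to \eqref{eqn:total}. Thus some $Z=Z_i$ has radius at most
$L$ and $\area(Z)\ge1$. Its length is at most $\ell_1$. If it visits $C_x$, then
$h(x)\ne0$ by \eqref{eqn:near}, so $x+(1,1)\in\Lambda$ and $x$ is not a corner.

Finally, $|a_Z|\le\ell_1$, and $a_Z$ is supported on at most $\ell_1$ squares, all
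of which satisfy \eqref{eqn:near}. Hence $\sum_qa_Z(q)^2\le\ell_1^3$ and
\[
\sum_qh(q)a_Z(q)\ge H\area(Z)-2kL\ell_1^2\ge H-\ell_1^3 .
\]
Switching $Z$ changes the energy by
$-2\sum_qh(q)a_Z(q)+\sum_qa_Z(q)^2\le-2H+3\ell_1^3<0$.
\end{proof}

\subsection{Detaching a Corner}

For Step \ref{step:detach}, we concentrate the circulation near the corner. Our main
results on ergodicity, Theorems \ref{thm:slabs} and \ref{thm:boxes}, then follow.

\begin{proposition}
\label{prop:detach}
There is $\ell_2=k^{O(1)}$ with the following property. Let $M$ be a dimer
configuration of a $k$-slab with $\max|h|\le K$, and suppose that some dimer is
crossing at a corner $x_0$. Then switching some alternating cycle of length at most
$\ell_2$ lowers the number of dimers crossing at $x_0$.
\end{proposition}
\begin{proof}
The cell $C_{x_0}$ and its complement are both $k$-slabs. Apply Proposition
\ref{prop:reference} to each, let $u$ be the sum of the results, and put $f=u-M$.
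Then $\pi f=\partial h$. On the crossing edges, $f$ equals $-1$ on the dimers and
$0$ on the others. On all remaining edges, $|f|\ge\eta$. Define
\[
\delta=\frac{\gamma}{2K},\qquad
\theta(q)=e^{-\delta\max\{\|q-x_0\|-2,\,0\}},\qquad \Psi=\theta h .
\]
For adjacent $q,q'$, we have $|\theta(q)-\theta(q')|\le2\delta\theta(q)$. The left
side of \eqref{eqn:chain} equals $|\theta(q)-\theta(q')|\,|h(q')|$, which is at most
$2\delta K\theta(q)$. So Lemma \ref{lem:localize} applies. Its last claim gives
$c=f$ on the crossing edges, and hence $c$ is $M$-positive.

Write $c=\sum_i\mu_iZ_i$. Every crossing edge used by some $Z_i$ is a dimer, since
$c$ vanishes on the other crossing edges. The cycles through a fixed crossing dimer
have total weight $1$. The cycles that visit a cell at distance exactly $R$ from
$x_0$ have total weight at most $16kRe^{-\delta(R-3)}$. This is less than $1$ for a
suitable integer $R=k^{O(1)}$.

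So some $Z_i$ uses a crossing dimer and visits no cell at distance $R$. As it meets
$C_{x_0}$, it stays within distance $R$, and its length is at most
$\ell_2=k(2R+1)^2$. Switching it removes a crossing dimer and creates none.
\end{proof}

\begin{theorem}
\label{thm:slabs}
There is a constant $C$ such that every $k$-slab is $k^C$-ergodic.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:flatten} and \ref{prop:detach}, Steps \ref{step:flatten}
and \ref{step:detach} of the Peeling Protocol can always be carried out with cycles
of length $k^{O(1)}$. Step \ref{step:peel} switches the cycles in the symmetric
difference of two perfect matchings of one cell, and these have length at most $k$.

Consider the triple formed by the number of cells, the number of dimers crossing at
$x_0$, and the energy. Its entries are nonnegative integers, and every step
decreases it lexicographically. So the protocol terminates, and it carries every
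dimer configuration to $\bigcup_x\Pi_x$. Switches are reversible, which completes
the proof.
\end{proof}

Combining Theorem \ref{thm:slabs} with Proposition \ref{prop:box}, we obtain the
following.

\begin{theorem}
\label{thm:boxes}
There is a constant $C$ such that, for every $d\ge3$, every box
$[n_1]\times\dots\times[n_d]$ is $(n_3\cdots n_d)^C$-ergodic.
\end{theorem}

\section{Conclusion}

We end with three questions that our results leave open. First, the matchings of
Section \ref{sec:snakes} are not perfect, so they do not decide whether every dimer
configuration of a whole box has an alternating cycle of length at most $2d$. Does
it? Second, can the factor $d\log d$ in Theorem \ref{thm:tradeoff} be removed?
Third, the proof of Theorem \ref{thm:boxes} relies on the maximum of a scalar height,
which is available because the array of cells is planar. Is there, for each $d\ge4$,
a length $\ell(d)$ such that all $d$-dimensional boxes are $\ell(d)$-ergodic?

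\end{document}
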